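# Estimating entropy production from recurrence times: the exact range of upper decoupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristadoro, Degli Esposti, Jakšić and Raquépas proved that a ratio of recurrence times estimates the entropy production of every ψ-mixing measure with ψ\*(0) < ∞. They extended this to measures satisfying both an upper and a lower decoupling inequality. We show that ergodicity and ψ\*(ℓ) < ∞ for one ℓ suffice, and that the unnormalised error is then tight and almost surely at most (1+o(1)) log n. This is sharp: if the decoupling constant or the gap may grow, however slowly, no consistent estimator of any kind exists. We also show that the estimator follows the pathwise entropy production for all ρ-mixing measures, and under lower decoupling alone. One of the two inequalities involved holds for every stationary measure.

## 1. Introduction

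### Setting

Let $\mathcal A$ be a finite alphabet with an involution $\theta$. The reversal of a word $a=a_1\cdots a_n$ is $\hat a=\theta(a_n)\cdots\theta(a_1)$. Let $P$ be a stationary measure, extended to $\mathcal A^{\mathbb Z}$, with coordinates $X_t$ and left shift $\sigma$. Write $\mathcal F_i^j$ for the σ-field generated by $X_i^j=X_i\cdots X_j$. Put $[a]=\{X_1^{|a|}=a\}$, $P(a)=P([a])$ and $\widehat P(a)=P(\hat a)$. Define

$$I_n=-\log P(X_1^n),\qquad \widehat I_n=-\log\widehat P(X_1^n),\qquad \Sigma_n=\widehat I_n-I_n .$$

The *entropy production* is $\operatorname{ep}(P)=\lim \mathbb E\Sigma_n/n\in[0,\infty]$, when the limit exists.

Let $T_b=\inf\{k\ge1: X_k^{k+|b|-1}=b\}$. On $[a]$, with $|a|=n$, set

$$R_n=T_a\circ\sigma^n,\qquad \widehat R_n=T_{\hat a}\circ\sigma^n,\qquad \mathcal E_n=\frac1n\log\frac{\widehat R_n}{R_n},\qquad D_n=n\mathcal E_n-\Sigma_n .$$

Almost surely $R_n<\infty$. On $\{\widehat I_n=\infty\}$ we have $\mathcal E_n=\Sigma_n=\infty$ almost surely, and we set $D_n=0$ there.

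Events $A,B$ are *ℓ-separated* if $A\in\mathcal F_{-\infty}^j$ and $B\in\mathcal F_{j+\ell+1}^\infty$ for some $j$. Let $\psi^*(\ell)$ be the least $C\in[1,\infty]$ such that $P(A\cap B)\le CP(A)P(B)$ for all such pairs. Let $\alpha(\ell)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over them.

### Previous results

Chazottes and Redig [3] introduced the estimator. For sufficiently regular Gibbs measures they proved that $|D_n|\le C(P)\log n$ eventually, almost surely.

The main theorem of Cristadoro, Degli Esposti, Jakšić and Raquépas [1, Theorem 3.4] states that $\mathcal E_n\to\operatorname{ep}(P)$ almost surely if $P$ is ψ-mixing and $\psi^*(0)<\infty$.

The most general results I know are [1, Theorems 6.1, 6.2, 6.5]. They require two things.

1. Upper decoupling: $P$ and $\widehat P$ satisfy
$$P([a]\cap\sigma^{-n-\tau_n}[b])\le e^{c_n}P(a)P(b),\qquad n=|a|, \tag{1}$$
with $c_n,\tau_n=o(n)$. Theorem 6.2 there allows a superexponentially small additive error, and then assumes that $\widehat I_n/n$ converges.
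2. A summable waiting-time estimate. It is either postulated or deduced from a lower decoupling inequality, by the method of the companion paper [2].

The later large deviation theory for return times [4] also assumes both upper and lower decoupling.

### New results

**Theorem 1.** *Let $P$ be ergodic, with $\psi^*(\ell)<\infty$ for some $\ell\ge0$. Then $\operatorname{ep}(P)$ exists and $\mathcal E_n\to\operatorname{ep}(P)$ almost surely. Moreover, there are $C',c>0$ such that*

$$P(|D_n|>s)\le C'\big((1+s)e^{-s}+e^{-cn}\big)\qquad(s\ge0,\ n\ge1). \tag{2}$$

*In particular, $(D_n)$ is tight and $\limsup |D_n|/\log n\le1$ almost surely.*

Thus any central limit theorem or law of the iterated logarithm for $\Sigma_n$ passes to $\log(\widehat R_n/R_n)$.

The next theorem assumes no upper decoupling. It uses one of two conditions.

**(N)** For every $\kappa>0$ there are $\ell\ge0$ and $\delta>0$ such that
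$$P(A\cap B)\le\kappa\max\{P(A),P(B)\} \tag{3}$$
for all ℓ-separated events $A,B$ of probability at most $\delta$.

**(L)** For all $\varepsilon,K>0$ and all large $n$, the following holds. For every $b\in\mathcal A^n$, $m\ge 1$ and $B\in\mathcal F_1^m$ there is $0\le\ell\le e^{\varepsilon n}$ with
$$P([b]\cap\sigma^{-n-\ell}B)\ge e^{-\varepsilon n}P(b)P(B)-e^{-Kn}.$$

Condition (N) holds if some $\psi^*(\ell)$ is finite. It holds for every ρ-mixing measure, whatever the rate, because then $P(A\cap B)\le P(A)P(B)+\rho(\ell)\sqrt{P(A)P(B)}$ with $\rho(\ell)\to0$. This includes all φ-mixing measures.

Condition (L) is the weak lower decoupling of [2]. It is implied by the hypothesis of [1, Theorem 6.5]. It also holds whenever $\alpha(\ell)$ decays faster than every power of $\ell$: take $\ell=\lfloor e^{\varepsilon n}\rfloor$.

**Theorem 2.**

*(a) For every stationary $P$, $\liminf D_n/n\ge0$ almost surely.*

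*(b) Suppose that $P$ is ergodic and satisfies (N), or that $P$ satisfies (L). Then almost surely, for every real $K$,*
$$\min\{\mathcal E_n,K\}-\min\{\Sigma_n/n,K\}\longrightarrow0 .$$
*In particular, $\mathcal E_n$ converges in $[-\infty,\infty]$ exactly when $\Sigma_n/n$ does, and to the same limit.*

So the upper decoupling hypothesis i′ can be deleted from the combination of Theorems 6.2 and 6.5 of [1]. (Remark 6.4 of [1], as printed, speaks of dropping i′. The convergence hypothesis i″ is evidently meant, since the proof there uses i′ for both bounds.)

We now turn to sharpness. Let $\mathcal H$ be the class of functions of stationary, finite, irreducible, aperiodic Markov chains that have finite entropy production. Its members are ψ-mixing with $\psi^*(0)<\infty$.

An *estimator* is a sequence of Borel functions $S_n:\mathcal A^{\mathbb N}\to[-\infty,\infty]$ that read finitely many letters, in this sense: for each $Q\in\mathcal H$, each $S_n$ is constant on a neighbourhood of $Q$-almost every point. Examples are $\mathcal E_n$ and arbitrary functions of $X_1^n$.

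**Theorem 3.** *Assume $\theta\ne\mathrm{id}$ or $|\mathcal A|\ge3$. Let $(c_n)$ and $(\tau_n)$ be nondecreasing sequences of nonnegative integers, not both bounded. Let $(S_n)$ be an estimator that converges in probability to $\operatorname{ep}(Q)$ for every $Q\in\mathcal H$. Then there is an ergodic $P$ such that:*

1. *for all words $a,b$, with $n=\min\{|a|,|b|\}$, and all $\tau\ge\tau_n$,*
$$P([a]\cap\sigma^{-|a|-\tau}[b])\le300\,e^{c_n}P(a)P(b);$$
2. *$\operatorname{ep}(P)$ exists and is at most $\log4$;*
3. *$\limsup S_n=\infty$ almost surely, and $S_n$ does not converge to $\operatorname{ep}(P)$ in probability.*

For nondecreasing $o(n)$-sequences $c,\tau$ of nonnegative integers, let $\mathcal U(c,\tau)$ be the class of ergodic $P$ such that $P$ and $\widehat P$ satisfy (1) up to a constant factor. Entropy production exists on this class [1, 5].

**Corollary 4.** *Assume $\theta\ne\mathrm{id}$ or $|\mathcal A|\ge3$. The following are equivalent.*

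1. *Some estimator converges in probability to $\operatorname{ep}(P)$ for all $P\in\mathcal U(c,\tau)$.*
2. *$\mathcal E_n\to\operatorname{ep}(P)$ almost surely for all $P\in\mathcal U(c,\tau)$.*
3. *Both $c$ and $\tau$ are bounded.*

The negative results do not cover two letters with $\theta=\mathrm{id}$. Theorems 1 and 2 have no such restriction.

Section 6 gives a measure with $0<\operatorname{ep}(P)<\infty$ to which Theorem 1 applies, although (L) fails and $\alpha(\ell)$ decays no faster than a negative power of $\log\ell$.

## 2. Decoupling along typical sequences

The following lemma replaces upper decoupling. It uses the conditioning device that Kontoyiannis [6] applied to $R_n$.

**Lemma 5.** *Let $P$ be stationary. For each word $a$ let $B_a\in\mathcal F_1^\infty$. Suppose that $\max_{|a|=n}P(B_a)\le e^{-\eta n}$ for some $\eta>0$ and all large $n$. Then almost surely $\sigma^nX\notin B_{X_1^n}$ for all large $n$.*

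*Proof.* For $|a|=n$ let $p_a=P([a]\mid\mathcal F_{n+1}^\infty)$, and let $J_n=-\log p_{X_1^n}$. The chain rule gives $J_n=\sum_{j=0}^{n-1}J_1\circ\sigma^j$, and $J_1$ is integrable. By Birkhoff's theorem, $J_n/n$ converges almost surely to the conditional expectation of $J_1$ given the invariant σ-field. The Shannon–McMillan–Breiman theorem for stationary measures says that $I_n/n$ has the same almost sure limit. Hence, almost surely, $p_{X_1^n}\le e^{\eta n/2}P(X_1^n)$ for all large $n$.

The event $G_a=\{p_a\le e^{\eta n/2}P(a)\}\cap\sigma^{-n}B_a$ lies in $\mathcal F_{n+1}^\infty$. Therefore, for large $n$,
$$\sum_{|a|=n}P([a]\cap G_a)=\sum_{|a|=n}\mathbb E[p_a1_{G_a}]\le e^{\eta n/2}\sum_{|a|=n}P(a)P(B_a)\le e^{-\eta n/2}.$$
The Borel–Cantelli lemma completes the proof. ∎

**Proof of Theorem 2(a).** A union bound gives
$$P(T_b\le t)\le tP(b). \tag{4}$$
Apply Lemma 5 to $B_a=\{T_{\hat a}\le e^{-\varepsilon n}/P(\hat a)\}$, taking $B_a=\varnothing$ if $P(\hat a)=0$. Almost surely, $\log\widehat R_n\ge\widehat I_n-\varepsilon n$ eventually. In the same way, $\log R_n\ge I_n-\varepsilon n$ eventually.

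On $[a]$, the time $R_n$ is at most $n$ times the first return time to $[a]$ under $\sigma^n$. Kac's inequality gives $\mathbb E[R_n1_{[a]}]\le n$. Markov's inequality, summed over $a$, then gives $P(\log R_n>I_n+\varepsilon n)\le ne^{-\varepsilon n}$. We recover the Ornstein–Weiss theorem [7] in the form
$$(\log R_n-I_n)/n\to0\quad\text{almost surely}. \tag{5}$$
Part (a) follows. ∎

**Reduction of Theorem 2(b).** Consider the following property.

**(H)** For all $\varepsilon,K>0$ there is $\eta>0$ such that
$$P\big(T_b>e^{\varepsilon n}/P(b)\big)\le e^{-\eta n}$$
for all large $n$ and all $b\in\mathcal A^n$ with $P(b)\ge e^{-Kn}$.

Assume (H). Apply Lemma 5 to $B_a=\{T_{\hat a}>e^{\varepsilon n}/P(\hat a)\}$ when $P(\hat a)\ge e^{-K'n}$, and to $B_a=\varnothing$ otherwise. Almost surely, for all rational $\varepsilon,K'>0$ and all large $n$,
$$\widehat I_n\le K'n\quad\Longrightarrow\quad\log\widehat R_n\le\widehat I_n+\varepsilon n .$$

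The sequence $I_n/n$ is almost surely bounded. So $\widehat I_n/n$ is bounded along the indices where $\Sigma_n/n\le K$, and by (5) we have $\mathcal E_n\le\Sigma_n/n+o(1)$ along them. At the other indices, $\min\{\mathcal E_n,K\}\le K=\min\{\Sigma_n/n,K\}$. Together with (a), this gives the conclusion of (b). It remains to prove (H).

## 3. Hitting times

The next lemma is where ergodicity replaces lower decoupling. It is related to the zero–one laws of Berbee and Bradley for mixing coefficients [8, Section 4], and to Miclo's theorem on hyperbounded operators [9]. The proof uses neither.

**Lemma 6.** *Let $P$ be ergodic, and suppose (3) holds for one triple $(\kappa,\ell,\delta)$ with $\kappa<1$. For every $\beta\in(0,1/2)$ there is an integer $M$ such that, for all $m\ge1$ and all $A\in\mathcal F_1^m$,*
$$P(A)\ge\beta\quad\Longrightarrow\quad P\Big(\bigcup_{j=0}^{Mm}\sigma^{-j}A\Big)\ge1-\beta .$$

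*Proof.* Suppose this fails for some $\beta$.

*Step 1: almost invariant events.* Given $N$, take a counterexample $(m,A)$ for $M=3^N(1+\ell)$. Put $U_t=\bigcup_{j=0}^t\sigma^{-j}A\in\mathcal F_1^{t+m}$ and $t_i=3^i(m+\ell)$. Since $t_N\le Mm$, the numbers $P(U_{t_0})\le\dots\le P(U_{t_N})$ lie in $[\beta,1-\beta]$. Hence $P(U_{3t})-P(U_t)\le1/N$ for some $t=t_i$ with $i<N$.

For $0\le s\le2t$, both $U_t$ and $\sigma^{-s}U_t$ are contained in $U_{3t}$. So their symmetric difference has probability at most $2/N$. Use this for $s=1$ and $s=t+m+\ell$. The events
$$A_N=\sigma^{t+m}U_t\in\mathcal F_{-\infty}^0,\qquad B_N=\sigma^{-\ell}U_t\in\mathcal F_{\ell+1}^\infty$$
then satisfy
$$\beta\le P(A_N)\le1-\beta,\qquad P(A_N\triangle\sigma^{-1}A_N)\le\frac2N,\qquad P(A_N\triangle B_N)\le\frac2N .$$
Pass to a subsequence along which $P(A_N)\to p\in(0,1)$.

*Step 2: asymptotic independence.* For any event $G$ we have $|P(A_N\cap\sigma^{-j}G)-P(A_N\cap G)|\le2j/N$. Averaging over $0\le j<J$ gives
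$$|P(A_N\cap G)-P(A_N)P(G)|\le\frac{2J}N+\Big\|\frac1J\sum_{j<J}1_G\circ\sigma^j-P(G)\Big\|_1 .$$
By the ergodic theorem, $P(A_N\cap G)\to pP(G)$.

*Step 3: intersection.* Fix $r$ with $p^r<\delta$, and let $\zeta>0$. By Step 2 we can choose $N_1,\dots,N_r$ successively so large that $A_*=\bigcap_iA_{N_i}$ and $B_*=\bigcap_iB_{N_i}$ satisfy
$$|P(A_*)-p^r|<\zeta,\qquad P(A_*\triangle B_*)\le\sum_i\frac2{N_i}<\zeta .$$
These events are ℓ-separated. For small $\zeta$ both have probability at most $\delta$, so (3) gives $p^r-2\zeta\le\kappa(p^r+2\zeta)$. Letting $\zeta\to0$ contradicts $\kappa<1$. ∎

**Proposition 7.** *Let $P$ be ergodic and satisfy (N). For each $\gamma>1$ there is $C_\gamma$ such that, for all words $b$ with $P(b)>0$ and all $t>0$,*
$$P(T_b>t)\le\frac{C_\gamma|b|}{t\,P(b)^\gamma}.$$

*Proof.* Choose $\kappa\in(0,1/2]$ with $(2-\kappa)^\gamma\ge2$. Take $\ell$ and $\delta<1/2$ from (N). Put $n=|b|$, $p=P(b)$, $g=n+\ell$ and $u(t)=P(T_b\le t)$.

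For an integer $t\ge1$, the events $\{T_b\le t\}$ and $\sigma^{-t-g}\{T_b\le t\}$ are ℓ-separated, and their union is contained in $\{T_b\le2t+g\}$. Applying (3) to them, and to their complements, gives
$$u(t)\le\delta\ \Longrightarrow\ u(2t+g)\ge(2-\kappa)u(t), \tag{6}$$
$$1-u(t)\le\delta\ \Longrightarrow\ 1-u(2t+g)\le\tfrac12(1-u(t)). \tag{7}$$
The $j$-th iterate of $t\mapsto2t+g$ is at most $2^j(t+g)$.

Let $j=\lceil\gamma\log_2(1/p)\rceil$ and $t_1=2^j(1+g)\le2(1+g)p^{-\gamma}$. Then $u(t_1)>\delta$. Otherwise, (6) iterated from $u(1)=p$ would give $u(t_1)\ge(2-\kappa)^jp\ge1$.

Apply Lemma 6 with $\beta=\delta$ to $\{T_b\le t_1\}\in\mathcal F_1^{2t_1}$. It gives $u(t_2)\ge1-\delta$ for $t_2=(2M+1)t_1$. By (7), $P(T_b>2^{i+1}t_2)\le2^{-i}$ for all $i\ge0$. Hence $P(T_b>t)\le4t_2/t$ for all $t>0$. ∎

**End of the proof of Theorem 2(b).** Under ergodicity and (N), take $\gamma=1+\varepsilon/(2K)$ in Proposition 7. The probability in (H) is then at most $C_\gamma ne^{-\varepsilon n/2}$.

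Under (L), property (H) is essentially proved in [2]. We repeat the argument. Use (L) with parameters $\varepsilon/4$ and $K'=K+\varepsilon+1$. Put $\lambda=e^{-\varepsilon n/4}$ and $p=P(b)\ge e^{-Kn}$. Define $B_1=[b]^c$ and $B_{j+1}=[b]^c\cap\sigma^{-n-\ell_j}B_j$, where $\ell_j\le1/\lambda$ is given by (L) for the pair $(b,B_j)$. Then
$$P(B_{j+1})\le(1-\lambda p)P(B_j)+e^{-K'n}.$$
It follows that $P(B_j)\le e^{-j\lambda p}+e^{-K'n}/(\lambda p)\le e^{-j\lambda p}+e^{-n}$.

Also $\{T_b>j(n+1/\lambda)\}\subset B_j$. For $j=\lceil n/(\lambda p)\rceil$ and large $n$ we have $j(n+1/\lambda)\le e^{\varepsilon n}/p$. So the probability in (H) is at most $2e^{-n}$. ∎

*Remark.* Fix any sequence $x$. By (4), (H) and Borel–Cantelli, $n^{-1}\log T_{x_1^n}$ almost surely follows $-n^{-1}\log P(x_1^n)$ in the truncated sense of Theorem 2(b). Thus the waiting-time theorem holds for all ρ-mixing measures. The almost sure φ-mixing versions in [2, 10] assume summable coefficients.

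## 4. Proof of Theorem 1

Write $C=\psi^*(\ell)$. Constants below depend only on $P$ and $\ell$.

**Step 1: convergence.** Suppose $P(a)>0=P(\hat a)$ for some word $a$. By ergodicity $a$ occurs almost surely. So $\mathcal E_n=\Sigma_n=\infty$ eventually, and $\operatorname{ep}(P)=\infty$.

Otherwise each $\widehat I_n$ is essentially bounded. Put $f_n=\widehat I_{n-\ell}-\log C$, where $\widehat I_j=0$ for $j\le0$. Then
$$f_{n+m}\ge f_n+f_m\circ\sigma^n .$$
For $n,m>\ell$ this follows from the definition of $C$. In the other cases it holds because $C\ge1$ and a word is no more probable than its subwords.

Kingman's subadditive ergodic theorem gives $\widehat I_n/n\to\lim\mathbb E\widehat I_n/n\in[0,\infty]$ almost surely (see also [5]). By the Shannon–McMillan–Breiman theorem, $\operatorname{ep}(P)$ exists and $\Sigma_n/n\to\operatorname{ep}(P)$. Theorem 2(b) now gives $\mathcal E_n\to\operatorname{ep}(P)$.

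**Step 2: decay of cylinders.** Let $\pi_n=\max_{|w|=n}P(w)$. If $\pi_n\not\to0$, then by compactness the one-sided measure has an atom. By recurrence and ergodicity, it is carried by one periodic orbit, of period $d$ say. Then $|D_n|\le2\log d$, and (2) is trivial.

So assume $\pi_n\to0$. Since $\pi_{n+\ell+m}\le C\pi_n\pi_m$, the decay is exponential.

**Step 3: a uniform tail bound.** We claim there is $C_1$ such that
$$P\big(P(b)T_b>y\big)\le e^{1-y/C_1} \tag{8}$$
for all $y\ge0$ and all words $b$ with $p=P(b)>0$. For related estimates under φ- or ψ-mixing, see [11].

Let $n=|b|$. We have
$$P([b]\cap\sigma^{-j}[b])\le\begin{cases}p,&1\le j\le\ell,\\ Cp\,\pi_{j-\ell},&\ell<j\le n+\ell,\\ Cp^2,&j>n+\ell.\end{cases}$$
For the middle case, keep only the last $j-\ell$ letters of the second copy of $b$.

Let $t=\lceil1/p\rceil$, and let $N$ count the occurrences of $b$ starting in $[1,t]$. Then $\mathbb EN=tp\in[1,2]$ and
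$$\mathbb EN^2\le C_2\,tp,\qquad C_2=1+2\ell+2C\sum_{j\ge1}\pi_j+4C .$$
By Cauchy–Schwarz, $P(T_b\le t)\ge1/C_2$.

Lemma 6 with $\beta=\min\{1/C_2,1/(3C)\}$ gives $P(T_b>t')\le1/(3C)$, where $t'=t+M(t+n)$. Put $t''=t'+n+\ell$. The translates of $\{T_b>t'\}$ by multiples of $t''$ are successively ℓ-separated. Hence
$$P(T_b>jt'')\le C^{j-1}(3C)^{-j}\le e^{-j}.$$
Since $np\le n\pi_n$ is bounded, $t''\le C_1/p$ for some constant $C_1$. This proves (8).

**Step 4: the error.** Let $n>\ell$, and condition on $[a]$, where $|a|=n$ and $P(a)P(\hat a)>0$. For $b\in\{a,\hat a\}$ put $V_b=T_b\circ\sigma^n$ and $V_b'=T_b\circ\sigma^{n+\ell}$. Then
$$D_n=\log\big(P(\hat a)V_{\hat a}\big)-\log\big(P(a)V_a\big).$$
Keeping the last $n-\ell$ letters of an occurrence of $b$ shows that $P(V_b\le\ell\mid[a])\le C\ell\pi_{n-\ell}$. On $\{V_b>\ell\}$ we have $V_b'\le V_b=V_b'+\ell\le(1+\ell)V_b'$.

Set $y_+=C_1(1+s)$ and $y_-=(1+\ell)e^{-s}y_+$. The variable $V_b'$ is $\mathcal F_{n+\ell+1}^\infty$-measurable, so (4) and (8) give
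$$P\big(P(b)V_b'\notin(y_-,y_+]\ \big|\ [a]\big)\le C(y_-+e^{-s}).$$
Outside these exceptional events, both numbers $P(b)V_b$ lie in $(y_-,(1+\ell)y_+]$, and so $|D_n|\le s$. Averaging over $a$ gives
$$P(|D_n|>s)\le2C\big(y_-+e^{-s}+\ell\pi_{n-\ell}\big).$$
This is (2), after enlarging $C'$ to cover $n\le\ell$. Tightness follows, since each $D_n$ is almost surely finite. Taking $s=(1+\varepsilon)\log n$ and using Borel–Cantelli gives the last assertion. ∎

## 5. Proof of Theorem 3 and Corollary 4

We diagonalise against the estimator, as in other impossibility results for ergodic processes [12, 13]. The task here is to do so while keeping the decoupling inequality.

In Steps 1–5 we assume $\theta\ne\mathrm{id}$ and use only two letters, $0$ and $1$, which $\theta$ exchanges.

**Step 1: the process.** The parameters are integers $L_1<L_2<\cdots$ with $L_k\ge2^k$, and numbers $q_k\in(0,2^{-k-1}]$. They are chosen in Step 4. Put
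$$\epsilon_k=\exp\big(-(k+2)2^{L_k+1}\big),\qquad k(n)=\#\{j:L_j<n\}.$$
Note that $2^{k(n)}\le n$.

Let $Z^1,Z^2,\dots$ be independent stationary Markov chains on $\{0,1\}$, indexed by $\mathbb Z$. The chain $Z^k$ changes state with probability $q_k$ at each step. Write $Z_t=(Z_t^k)_{k\ge1}$. Let $(U_t)$ be independent uniform variables on $[0,1]$, independent of $Z$. Define
$$g(z,r)=\min\big(\{1/2\}\cup\{\epsilon_k: z^k=1,\ L_k\le r\}\big),$$
$$X_t=1\{U_t<g(Z_t,r_{t-1})\},\qquad r_t=(r_{t-1}+1)X_t . \tag{9}$$
Thus $r_t$ is the length of the current run of ones. While $Z^k=1$, runs longer than $L_k$ are strongly suppressed.

Whenever $U_t\ge1/2$ we have $X_t=r_t=0$. So (9) almost surely has a unique solution, which is a shift-equivariant function of $(Z,U)$. The process $(Z,U)$ is a product of mixing processes. Hence the law $P$ of $X$ is stationary and mixing.

**Step 2: decoupling.** For a binary word $b$ of length $m$, let
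$$F_b(r)=\prod_{t=1}^m g(Z_t,r_{t-1})^{b_t}\big(1-g(Z_t,r_{t-1})\big)^{1-b_t},$$
where now $r_0=r$ and $r_t=(r_{t-1}+1)b_t$. This is the conditional probability of $X_1^m=b$, given $Z$ and $(U_t)_{t\le0}$, when the run at time 0 has length $r$. Write $F_b=F_b(0)$.

We have $F_b(r)\le2F_b$. Indeed, the factors for the initial ones of $b$ are nonincreasing in $r$, the factor for the first zero lies in $[1/2,1]$, and later factors do not depend on $r$. Since $U_0\ge1/2$ forces $r_0=0$, we obtain
$$P(b)\ge\tfrac12\mathbb EF_b,\qquad P([a]\cap\sigma^{-|a|-\tau}[b])\le4\,\mathbb E\big[F_a\cdot F_b\circ\sigma^{|a|+\tau}\big]. \tag{10}$$

The variable $F_b$ depends only on the $Z_t^j$ with $1\le t\le|b|$ and $j\le k(|b|)$. Let $n=\min\{|a|,|b|\}$. One factor in the last expectation is then a function of $Z^1,\dots,Z^{k(n)}$. Integrate the remaining chains out of the other factor. This leaves two nonnegative functions of the Markov chain $(Z^1,\dots,Z^{k(n)})$, depending on time intervals at distance $\tau+1$.

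The $(\tau+1)$-step transition probabilities of $Z^j$ are $\frac12\big(1\pm(1-2q_j)^{\tau+1}\big)$. The Markov property and (10) therefore give
$$P([a]\cap\sigma^{-|a|-\tau}[b])\le16\prod_{j\le k(n)}\big(1+(1-2q_j)^{\tau+1}\big)\,P(a)P(b). \tag{11}$$

**Step 3: entropy production.** With $\tau=0$, the constant in (11) is at most $16n$. Hence $h_n=\mathbb E\widehat I_n$ satisfies $h_{n+m}\ge h_n+h_m-\log(16n)$ for all $n,m$. Iterating gives
$$\liminf_{N\to\infty}\frac{h_N}N\ge\frac{h_n-\log(16n)}n$$
for every $n$. So $h_n/n$ converges in $[0,\infty]$, and $\operatorname{ep}(P)$ exists.

Consider the event that $Z_t^j=0$ for all $1\le t\le m$ and $j\le k(m)$. Since $\prod_j(1-q_j)\ge1/2$, its probability is at least $2^{-k(m)}2^{-m}$. On it, $F_b=2^{-m}$ for every binary word $b$ of length $m$. By (10), $P(b)\ge4^{-m}/(2m)$. Thus $\operatorname{ep}(P)\le\log4$.

**Step 4: choice of parameters.** Let $X^{(k)}$ solve (9) with $Z^k$ replaced by the constant 1, and with $Z^j$ replaced by the constant 0 for $j>k$. Its law $Q_k$ depends only on $L_1,\dots,L_k$ and $q_1,\dots,q_{k-1}$.

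The process $X^{(k)}$ is a function of the finite, irreducible, aperiodic chain $(Z_t^1,\dots,Z_t^{k-1},\min\{r_t,L_k\})$. Also $Q_k(b)\ge\epsilon_k^{|b|}$ for binary words $b$. Hence $Q_k\in\mathcal H$.

If $a$ contains $j$ occurrences of $0^{L_k+1}$, overlaps allowed, then $\hat a$ contains $j$ occurrences of $1^{L_k+1}$. So $Q_k(\hat a)\le\epsilon_k^j$. Since $Q_k(0^{L_k+1})\ge2^{-L_k-1}$,
$$\operatorname{ep}(Q_k)\ge2^{-L_k-1}\log(1/\epsilon_k)-\log2>k+1 .$$

We now choose the parameters inductively. Take $L_1\ge2$, with $e^{c_{L_1}}\ge2$ if $(c_n)$ is unbounded. Suppose $Q_k$ has been determined. By consistency there is $n_k\ge k$ with $Q_k(S_{n_k}>k)>1-2^{-k}$. Since $S_{n_k}$ is locally constant almost everywhere, there are $N_k\ge k$ and $G_k\in\mathcal F_1^{N_k}$ with
$$G_k\subset\{S_{n_k}>k\},\qquad Q_k(G_k)>1-2^{-k}.$$
Set $q_k=2^{-k-1}/N_k$. Choose $L_{k+1}>\max\{2N_k,2L_k\}$ so large that

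- $e^{c_{L_{k+1}}}\ge2^{k+1}$, if $(c_n)$ is unbounded;
- $(1-2q_k)^{\tau_{L_{k+1}}}\le2^{-k}$, otherwise.

In the first case, the product in (11) is at most $2^{k(n)}\le e^{c_n}$. In the second case, for $\tau\ge\tau_n$, each factor with $j<k(n)$ is at most $1+2^{-j}$, so the product is at most $2e$. As $32e<100$, assertion 1 holds with constant 100.

**Step 5: failure of the estimator.** Suppose that $Z_t^k=1$ for all $|t|\le N_k$, and that $U_s\ge1/2$ for some $s\in[-N_k,0]$. Then $X$ and $X^{(k)}$ both have run length zero at time $s$. Their run lengths stay below $L_{k+1}$ up to time $N_k$, so the two recursions agree on $[s,N_k]$. Therefore
$$\Pr(Z_0^k=1,\ X\notin G_k)\le2N_kq_k+2^{-N_k-1}+2^{-k}\le3\cdot2^{-k}.$$
The $Z_0^k$ are independent fair bits, so almost surely infinitely many of them equal 1. By Borel–Cantelli, almost surely $S_{n_k}>k$ for infinitely many $k$. Also $P(S_{n_k}>k)\ge\frac12-3\cdot2^{-k}$. This proves assertion 3.

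**Step 6: the case $\theta=\mathrm{id}$, $|\mathcal A|\ge3$.** Identify three letters with $\mathbb Z/3\mathbb Z$. For a stationary binary process $X$ with law $\mu$, let $\mu'$ be the law of the walk $Y_t=Y_{t-1}+2X_t-1$, where $Y_0$ is uniform and independent of everything else.

If $a$ has no two equal neighbouring letters, let $\partial a$ be the binary word coding its increments. Then $\mu'(a)=\frac13\mu(\partial a)$. Reversing $a$ reverses $\partial a$ and exchanges 0 and 1. Hence $\operatorname{ep}(\mu')=\operatorname{ep}(\mu)$. Assertion 1 for $P$ gives assertion 1 for $P'$, with the constant multiplied by 3.

From any state, the inputs $000$, $100$ and $110$ have positive probability. They lead to $r=0$ and to all three values of $Y$. So the finite chain of Step 4 stays irreducible and aperiodic when $Y$ is adjoined, and $Q_k'\in\mathcal H$. Now run Steps 4 and 5 with $Q_k'$ and $P'$, using the same $Y_0$ in the coupling.

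It remains to check that $P'$ is ergodic. The process $(Z_t,r_t,Y_t)$ is stationary and Markov. So the indicator of an invariant event almost surely equals $f(Z_t,r_t,Y_t)$ for all $t$, for some function $f$. Given $(Z,r_0,Y_0)$, each of the three inputs has positive probability. Hence $f(Z_0,r_0,Y_0)=f(Z_3,0,0)$ almost surely. The event is thus an invariant event of $Z$, and is trivial. ∎

**Proof of Corollary 4.** If both sequences are bounded, then $\tau_n=\ell$ for all large $n$. Summing (1) over left extensions of $a$ gives $\psi^*(\ell)<\infty$. So 3 implies 2 by Theorem 1. Clearly 2 implies 1.

Finally, $\mathcal H\subset\mathcal U(c,\tau)$. Assertion 1 of Theorem 3 is invariant under reversal, so the measure constructed there also lies in $\mathcal U(c,\tau)$. Hence 1 implies 3. ∎

## 6. An example without lower decoupling

**Proposition 8.** *For a suitable alphabet and involution, there is a mixing $P$ with $\psi^*(0)<\infty$ and $0<\operatorname{ep}(P)<\infty$ such that (L) fails and $\alpha(\ell)\ge c(\log\ell)^{-8}$ for some $c>0$ and all large $\ell$. In particular, $P$ is not ψ-mixing.*

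*Proof.* Let $(\xi_t)$ be independent fair bits, and let $r_t$ be the length of the run of ones ending at $t$. Put $w_k=\lfloor2^k/(4k^2)\rfloor$, so that $\sum_kw_k2^{-k}<1/2$.

Call $t$ *$k$-isolated* if $r_t=k\ge1$ and $r_s<k$ for $t-w_k\le s<t$. Set $f_t=(k+1)^{-2}$ if $t$ is $k$-isolated, and $f_t=0$ if it is not isolated. Given $\xi$, let the $Y_t$ be independent Bernoulli variables with means $f_t$. The law $\mu$ of $(\xi,Y)$ is a factor of an i.i.d. process, hence mixing.

*Upper decoupling.* Let $r^0$ and $f^0$ be computed after replacing $\xi_s$ by 0 for all $s\le0$. Let $\mu^0$ be the resulting law at positive times. We claim that $f_t\le f_t^0$ for $t\ge1$, with equality except possibly at the first time $r^0$ takes each value $k\ge1$.

If $\xi_1^t=1^t$, then $t$ is such a first time, and $f_t\le(t+1)^{-2}=f_t^0$. Otherwise $r_t=r_t^0$, and $r\ge r^0$ gives $f_t\le f_t^0$. Now suppose that $t$ is $k$-isolated for $r^0$, and that $r_s^0=k$ for some $1\le s<t$. If $w_k=0$, isolation for $r$ is automatic. If $w_k>0$, then $s<t-w_k$ and $r^0_{t-w_k}<k$, so $\xi$ has a zero in $(s,t-w_k]$. Thus $r=r^0$ on $[t-w_k,t]$, and $f_t=f_t^0$. This proves the claim.

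Since $\prod_{k\ge1}(1-(k+1)^{-2})=1/2$, the claim gives $\mu([b]\mid\mathcal F_{-\infty}^0)\le2\mu^0(b)$. The event
$$G=\{\xi_0=0\}\cap\{r_s<k\text{ for all }k\ge1\text{ and }-w_k<s\le0\}$$
has probability at least $\frac12-\sum_kw_k2^{-k}>0$. On $G$ we have $f_t=f_t^0$ for all $t\ge1$, so $\mu(b)\ge\mu(G)\mu^0(b)$. Hence $\psi^*(0)\le2/\mu(G)$.

*Failure of (L), and slow mixing.* For large $k$ let $B_t=\{\xi_{t-k}^t=01^k,\ Y_t=1\}$. Then
$$\mu(B_t)\ge2^{-k-1}(1-w_k2^{-k})(k+1)^{-2},\qquad \mu(B_s\cap B_t)=0\quad(0<t-s\le w_k).$$
The event $B_{k+1}$ is a union of $2^k$ cylinders of length $n=k+1$. One of them, $[b]$, has $\mu(b)\ge8^{-n}$. It satisfies $\mu([b]\cap\sigma^{-n-\ell}[b])=0$ for $0\le\ell\le w_k-n$. This contradicts (L) for $\varepsilon<\log2$ and large $K$.

Let $v=\lfloor w_k/3\rfloor$. The events $\bigcup_{t=1}^vB_t$ and $\bigcup_{t=2v+1}^{3v}B_t$ are $(v-k)$-separated and almost surely disjoint. Each has probability at least a constant times $k^{-4}$. So $\alpha(v-k)$ is at least a constant times $k^{-8}$. The stated bound follows because $\alpha$ is nonincreasing.

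*Entropy production.* Let $\check\mu$ be the law of $(\xi_{-t},Y_{-t})$, and let $\nu_p$ be the i.i.d. Bernoulli($p$) law. Take
$$P=\mu\otimes\check\mu\otimes\nu_{2/3},\qquad\theta(u,u',i)=(u',u,1-i).$$
Then $\widehat P=\mu\otimes\check\mu\otimes\nu_{1/3}$, so $\operatorname{ep}(P)=\frac13\log2$. Mixing and finiteness of $\psi^*(0)$ are preserved by time reversal and by finite products. The lower bound on $\alpha$ is inherited from the factor $\mu$. Finally, $b$ lifts to a word of $P$-probability at least $64^{-n}$ with the same exclusion property, so (L) fails for $P$. Since ψ-mixing implies (L), $P$ is not ψ-mixing. ∎
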